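\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\sO{\mathscr{O}}
\newcommand\sQ{\mathscr{Q}}
\newcommand\sU{\mathscr{U}}
\newcommand\fK{\mathfrak{K}}
\newcommand\eps{\varepsilon}
\newcommand\trho{\tilde\rho}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand\loc{\mathrm{loc}}

\begin{document}

\title[Sharp maximum principles]{Sharp maximum principles for boundary-degenerate linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study operators $Au=-\tr(aD^2u)-\langle b,Du\rangle+cu$ that degenerate along a boundary portion $\partial_0\sO$ on which no boundary condition is given. Feehan proved a strong maximum principle for subsolutions that are $C^1$ up to $\partial_0\sO$, assuming a $C^{1,\alpha}$ boundary, linear vanishing of $a$, and a regular inward drift. We prove it for Lipschitz boundaries, bounded measurable inward drifts, Lipschitz viscosity subsolutions, and every rate of vanishing $\omega$ with $\int_0 ds/\omega(s)=\infty$. This condition on $\omega$ is necessary. For linear vanishing and a $C^1$ boundary, we find the exact H\"older threshold for the subsolution and an Aleksandrov--Bakelman--Pucci estimate with sharp critical exponent. For linear vanishing and $C^1$ subsolutions, we remove all regularity of the boundary, and give a necessary and sufficient condition for the weak maximum principle. On Lipschitz domains, the same condition characterizes operators with tangential diffusion. The maximum principles extend to parabolic operators.
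\end{abstract}

\subjclass[2020]{Primary 35B50, 35J70, 35K65; secondary 35B45, 35D40}
\keywords{Boundary-degenerate operators, maximum principles, Osgood condition, Lipschitz domains}
\maketitle

\section{Introduction}

The classical maximum principle compares a subsolution for the operator
\begin{equation}\label{eq:A}
Au:=-\tr(aD^2u)-\langle b,Du\rangle+cu
\end{equation}
on an open subset $\sO\subset\RR^d$ with its values on the whole boundary. When $a$ vanishes on an open boundary portion $\partial_0\sO$, that portion can sometimes be left out. In the theory of Keldysh, Fichera, and Ole\u{\i}nik and Radkevi\v{c} \cite{OR}, this happens when the drift $b$ pushes inward strongly enough. Daskalopoulos and Hamilton \cite{DH} saw that any inward drift will do if $u$ is sufficiently regular, and Epstein and Mazzeo \cite{EM} and Feehan \cite{F13} developed the idea. These authors require, in effect, that $Du$ be continuous and $\tr(aD^2u)$ tend to zero at $\partial_0\sO$.

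Feehan \cite{F20} removed the condition on second derivatives. His main theorem perturbs a strict maximum on $\partial_0\sO$ into an interior maximum of a strict subsolution, and yields a strong maximum principle \cite[Theorems 1.2 and 1.8]{F20}. It assumes that $u$ is $C^1$ up to $\partial_0\sO$, that $\partial_0\sO$ is $C^{1,\alpha}$, and that $a$ vanishes at least linearly. The drift must point strictly inward, and must either be $C^2$ or have a Lipschitz tangential part that vanishes on $\partial_0\sO$. Feehan asks for the least regularity needed of $u$, suggests that a $C^1$ boundary should suffice, and anticipates an Aleksandrov--Bakelman--Pucci estimate in which $\partial_0\sO$ does not appear.

We address these three points and determine the admissible rates of vanishing of $a$. The proofs rest on two ideas.
\begin{enumerate}
\item Mollifications of the distance to a Lipschitz boundary, taken at all scales and suitably weighted, add up to a bounded subsolution with infinite slope at the boundary. This barrier replaces both the Hopf lemma and the change of coordinates used in \cite{F20}.
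\item At distance $\eps$ from the boundary, a $C^1$ function can be touched from above with curvature $o(1/\eps)$. A Lipschitz coefficient $a$ does not detect such a curvature.
\end{enumerate}

\subsection{Motivation from one-dimensional examples}\label{ss:motivation}
Let $\omega$ be continuous, positive and nondecreasing on $(0,\infty)$, and set
\[
\Omega(t):=\int_t^1\frac{ds}{\omega(s)},\qquad S_\kappa(t):=t\,e^{\kappa\Omega(t)}.
\]
For $\beta>0$, the function
\begin{equation}\label{eq:ode}
u(x)=\int_x^1e^{\beta\Omega(s)}\,ds\qquad\text{solves}\qquad-\omega(x)u''-\beta u'=0
\end{equation}
on $(0,1)$, and it is strictly decreasing. If $\Omega(0+)<\infty$, then $u\in C^1[0,1]$, so the maximum principle fails at $0$ even for $C^1$ solutions. The \emph{Osgood condition} $\Omega(0+)=\infty$ is therefore necessary.

If $\omega(t)\ge t$ and $\beta<1$, then $u(0)-u(t)\le S_\beta(t)/(1-\beta)$, so the maximum principle fails for solutions with modulus of continuity $S_\beta$. When $\omega(t)=t$, this modulus is $t^{1-\beta}$. As functions of $x_d$, these examples serve for $-\omega(x_d)\Delta-\beta\partial_d$ in every dimension.

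\subsection{Subharmonic functions and properties of the coefficients}
Let $\partial_0\sO$ be a relatively open subset of $\partial\sO$, and write $\underline\sO:=\sO\cup\partial_0\sO$ and $\delta(x):=\dist(x,\partial\sO)$. Throughout, $a$ is symmetric and nonnegative, and $a,b,c$ are bounded near each point of $\underline\sO$. We put
\[
G\varphi:=\tr(aD^2\varphi)+\langle b,D\varphi\rangle .
\]
An upper semicontinuous function $u:\sO\to\RR$ is \emph{$A$-subharmonic} if
\begin{equation}\label{eq:sub}
\limsup_{x\to y}\big(G\varphi(x)-c(x)u(y)\big)\ge0
\end{equation}
whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum at $y\in\sO$. The value $x=y$ is allowed. This viscosity definition includes every $u\in C^2(\sO)$ with $Au\le0$. By the maximum principle of Bony and Lions \cite{Lions}, it also includes every $u\in W^{2,d}_{\loc}(\sO)$ with $Au\le0$ a.e. In that case a null set is to be omitted from \eqref{eq:sub} and from the hypotheses on the coefficients.

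We shall use the following conditions at a point $\bar x\in\partial_0\sO$.
\begin{enumerate}
\item[(L)] After a rigid motion, $\bar x=0$ and $\sO$ coincides near $0$ with $H:=\{\rho>0\}$, where $\rho(x):=x_d-\psi(x')$ and $\psi:\RR^{d-1}\to\RR$ has Lipschitz constant $\ell$. We write $n$ for the inward unit normal.
\item[(I)] $\langle b(x),n(z)\rangle\ge b_0>0$ for all $x\in\sO$ and almost all $z\in\partial\sO$ near $\bar x$.
\item[(O)] $|a(x)|\le K\omega(\delta(x))$ near $\bar x$, where $\omega$ is as in \S\ref{ss:motivation}, $\omega(t)\ge t$, and $\Omega(0+)=\infty$.
\end{enumerate}
If the boundary is $C^1$ and $b$ is continuous at $\bar x$, then (I) says that $\langle b,n\rangle>0$ at $\bar x$.

The normalization $\omega(t)\ge t$ costs nothing. Indeed, if $\omega(t_k)<t_k$ for some $t_k\to0$, then $\int_0^{t_k}ds/\max\{\omega(s),s\}\ge1$ for all $k$, so $\max\{\omega(t),t\}$ still obeys the Osgood condition. Note that $t\le S_\kappa(t)\le t^{1-\kappa}$ for $0<t\le1$.

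Our regularity condition on $u$ is one-sided, pointwise, and concerns one direction:
\begin{equation}\label{eq:R}
\liminf_{t\downarrow0}\frac{u(z)-u(z+te_d)}{S(t)}<\infty\qquad\text{for every $z\in\partial\sO$ near $\bar x$.}
\end{equation}
Lipschitz functions obey it for each modulus $S$ used below.

\subsection{Summary of main results}

\begin{thm}[Moving a boundary maximum into the interior]\label{thm:main}
Assume \textup{(L), (I), (O)} at $\bar x$. There is a constant $\kappa\in(0,1)$, with $\kappa\ge c(d,\ell)\min\{1,b_0/K\}$, such that the following holds for each upper semicontinuous $u:\underline\sO\to\RR$ obeying \eqref{eq:R} with $S=S_\kappa$.
\begin{enumerate}
\item Suppose $u<u(\bar x)$ on $\sO\cap B_r(\bar x)$ for some $r>0$. Then there are a domain $\sU\subset\sO$ with $\bar x\in\bar\sU\subset\underline\sO$ and a function $w\in C^\infty(\sU)\cap C(\bar\sU)$, with $w(\bar x)=0$ and $Aw<0$ on $\sU$, such that the maximum of $u+w$ over $\bar\sU$ exceeds $u(\bar x)$ and is attained in $\sU$. If $u$ is Lipschitz near $\bar x$, one can take $w\in C^\infty(\RR^d)$.
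\item Suppose $u$ is $A$-subharmonic, and that $u\le u(\bar x)$ and $c\,u(\bar x)\ge0$ on $\sO$ near $\bar x$. Then $u$ takes the value $u(\bar x)$ at points of $\sO$ arbitrarily close to $\bar x$.
\end{enumerate}
\end{thm}

No ellipticity and no continuity of the coefficients is assumed. By \eqref{eq:ode}, the Osgood condition is necessary, and the modulus $S_\kappa$ is optimal up to the factor $c(d,\ell)$ in $\kappa$. For linear vanishing and a $C^1$ boundary, we can identify the exponent. For $z\in\bar\sO\cap\partial H$, define
\[
\beta(z):=\liminf_{\sO\ni x\to z}\frac{\dist(x,\partial H)\,\langle b(x),n(z)\rangle}{\langle a(x)n(z),n(z)\rangle}.
\]
For the Heston operator, $\beta\ge1$ is the Feller condition.

\begin{thm}[The H\"older threshold]\label{thm:holder}
Assume \textup{(L)} with $\psi\in C^1$, \textup{(I)}, and $|a|\le K\delta$ near $\bar x$. Then both parts of Theorem \ref{thm:main} hold if $u$ obeys \eqref{eq:R} with $S(t)=t^\alpha$, for some $\alpha\in(0,1]$ with
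\[
\alpha>1-\beta(\bar x).
\]
If $\beta(\bar x)>1$, then part \textup{(2)} holds with \eqref{eq:R} replaced by $u(\bar x)=\limsup_{\sO\ni x\to\bar x}u(x)$.
\end{thm}

By \eqref{eq:ode}, this is false for $\alpha=1-\beta$, for every $\beta\in(0,1)$.

\subsection{Applications to strong and weak maximum principles}
We call $A$ \emph{elliptic in $\sO$} if $a$ is uniformly positive definite on compact subsets of $\sO$.

\begin{thm}[Strong maximum principle]\label{thm:strong}
Let $A$ be elliptic in a domain $\sO$. Let $u$ be upper semicontinuous on $\underline\sO$ and $A$-subharmonic, and let it attain its maximum $M$ at $\bar x\in\underline\sO$, with $cM\ge0$ on $\sO$. If $\bar x\in\partial_0\sO$, assume that $A$ and $u$ are as in Theorem \ref{thm:main} or \ref{thm:holder}. Then $u\equiv M$.
\end{thm}

Next we drop strict inwardness. Suppose that $a$ and $b$ extend to $\underline\sO$ and are continuous at each point of $\partial_0\sO$. The \emph{positive maximum principle} is the condition
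\begin{equation}\label{eq:P}
G\varphi(z)\le0\quad\text{if $\varphi\in C^2(\RR^d)$ and $\varphi|_{\bar\sO}$ has a local maximum at $z\in\partial_0\sO$.}
\end{equation}
If $a=0$ on $\partial_0\sO$ and the boundary is $C^1$, it says that $\langle b,n\rangle\ge0$. We write $C^1(\underline\sO)$ for the restrictions of functions that are $C^1$ on a neighborhood of $\underline\sO$.

\begin{thm}[Characterization of the weak maximum principle]\label{thm:weak}
Let $\sO$ be a bounded open set. Let $a,b$ be continuous at each point of $\partial_0\sO$, and let $c$ have a positive lower bound near each point of $\underline\sO$. Assume one of the following.
\begin{enumerate}
\item[(a)] \textup{(L)} and \textup{(O)} hold at each point of $\partial_0\sO$, and $\fK$ is the class of locally Lipschitz functions on $\underline\sO$.
\item[(b)] $|a|\le K\delta$ near each point of $\partial_0\sO$, and $\fK=C^1(\underline\sO)$. The boundary is arbitrary.
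\item[(c)] Near each point of $\partial_0\sO$, \textup{(L)} holds and $|a(x)-a(z)|\le K|x-z|$ for $x\in\sO$, $z\in\partial_0\sO$, and $\fK=C^1(\underline\sO)$. The coefficient $a$ need not vanish on $\partial_0\sO$.
\end{enumerate}
Then \eqref{eq:P} is necessary and sufficient for the following property: every $A$-subharmonic $u\in\fK$ that is bounded above, and has $\limsup u\le0$ at each point of $\partial\sO\setminus\partial_0\sO$, obeys $u\le0$.
\end{thm}

Case (c) includes the Kimura operators of \cite{EM} on domains with corners, with no condition on $D^2u$ at the boundary. In case (b) there is also a strong principle, which allows cusps and tangential drifts.

\begin{thm}[Strong maximum principle on arbitrary domains]\label{thm:arbitrary}
Let $A$ be elliptic in a domain $\sO$. Assume that $|a|\le K\delta$ near, and $b$ is continuous at, each point of $\partial_0\sO$, and that \eqref{eq:P} holds. Let $u\in C^1(\underline\sO)$ be $A$-subharmonic and attain its maximum $M$ at $\bar x\in\partial_0\sO$, with $cM\ge0$ on $\sO$. Then either $u\equiv M$, or some integral curve of $b$ from $\bar x$ stays in $\partial_0\sO\cap\{u=M\}$ for all positive time or until it leaves every compact subset of $\partial_0\sO$.
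\end{thm}

\begin{thm}[Aleksandrov--Bakelman--Pucci estimate]\label{thm:abp}
Let $\sO$ be a bounded open subset of $H$ that coincides with $H$ near each point of $\partial_0\sO\subset\partial H$. Let $a,b,c$ be measurable, with $\lambda\rho I\le a\le K\rho I$ for some $\lambda>0$, $b$ bounded, and $c\ge0$. Assume that $\langle b(x),n(z)\rangle\ge b_0>0$ for almost all $z\in\partial H$ whenever $\rho(x)$ is small enough. Then there is a finite $p_0=p_0(d,\ell,b_0/K)$ such that, for $p>p_0$,
\begin{equation}\label{eq:abp}
\sup_\sO u\le\sup_{\partial\sO\setminus\partial_0\sO}u^++C\|(Au)^+\|_{L^p(\sO)}
\end{equation}
for all $u\in W^{2,d}_{\loc}(\sO)\cap C(\bar\sO)$ that are Lipschitz near each point of $\partial_0\sO$, with $C$ independent of $u$. If $\psi\in C^1$ and $\beta(z)\ge\beta>0$ on $\bar\sO\cap\partial H$, one can take
\[
p_0=\frac{d}{\min\{\beta,1\}}.
\]
\end{thm}

This value of $p_0$ cannot be lowered when $d\ge2$, and the classical exponent $p=d$ then fails for every $\beta$; see Example \ref{ex:abp}.

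\subsection{Related work and remaining questions}
When the boundary is inaccessible, Lyapunov functions such as $\log\delta$ or negative powers of $\delta$ are a standard tool; see \cite{BCR}. The case $\beta>1$ of Theorem \ref{thm:holder} is of that type. Weber \cite{Weber} treats $a=x_2I$ in the half-plane, with measurable drift and $b^2\ge1$. For $b^2<1$, he conjectures that $\alpha>1-b^2$ is the threshold for improved regularity of solutions. Theorem \ref{thm:holder} shows that it is the threshold for the maximum principle; we do not study regularity.

For solutions of Heston-type equations, Ekstr\"om and Tysk \cite{ET} and Lombardo \cite{Lombardo} use rescaling and Schauder estimates to pass the equation to the boundary. Lemma \ref{lem:first}(2) is a version of this for subsolutions in arbitrary open sets. Daskalopoulos and Lee \cite{DL} and Zhang and Du \cite{ZD} prove estimates of Aleksandrov or Krylov--Safonov type for operators that degenerate only in normal directions, on flat boundaries. Condition \eqref{eq:P} is familiar from stochastic invariance \cite{ABI}.

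The function \eqref{eq:ode} is Feller's scale function. The idea of spreading a kink over many scales under an Osgood condition is due to Yamada and Watanabe \cite{YW}. The proof of Theorem \ref{thm:weak}(c) combines Soner's inward shift \cite{Soner} with the principle, found in \cite{IL}, that regularity of a subsolution compensates for roughness of $a^{1/2}$.

We have not merged the three cases of Theorem \ref{thm:weak}. Example \ref{ex:cantor} shows that (L) cannot be dropped from (a) or (c). We do not know whether (c) holds for Lipschitz functions, or whether (b) and (c) hold with an Osgood modulus. Nor do we determine the best $\kappa$ for a Lipschitz boundary, or the endpoint $p=d/\beta$ in \eqref{eq:abp} for $\beta<1$.

\subsection{Outline and notation}
Section \ref{sec:elliptic} proves the theorems above, Section \ref{sec:parabolic} treats parabolic operators, and Appendix \ref{sec:examples} contains the examples. We write $x=(x',x_d)$, use $|a|$ for the operator norm, and call a connected open set a domain. The constant $C$ may change from line to line.

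\section{Maximum principles for the elliptic operator}\label{sec:elliptic}

\subsection{Construction of barriers}
Fix a smooth even probability density $\zeta$ on $\RR^{d-1}$, supported in $\{|y|\le1/(2+2\ell)\}$, and set
\[
\Psi(x',s):=\int\psi(x'-sy)\,\zeta(y)\,dy,\qquad s\ge0.
\]
Then $|\partial_s\Psi|\le1/2$ and $|D\Psi|+s|D^2\Psi|\le C(d,\ell)$. Put $r_j:=4^{-j}$ and $\rho_j(x):=x_d-\Psi(x',r_j)$, so that
\begin{equation}\label{eq:rhoj}
|\rho_j-\rho|\le r_j,\qquad\partial_d\rho_j=1,\qquad|D\rho_j|+r_j|D^2\rho_j|\le C(d,\ell).
\end{equation}
The gradient $D\rho_j$ is an average of vectors $D\rho=(1+|D\psi|^2)^{1/2}n$. Hence (I) gives an index $j_0$ such that
\begin{equation}\label{eq:drift}
\langle b,D\rho_j\rangle\ge b_0\quad\text{on a fixed neighborhood of $0$ in $\sO$, for all $j\ge j_0$.}
\end{equation}

\begin{lem}[A multiscale barrier]\label{lem:barrier}
Assume \textup{(L), (I), (O)}. There are $\kappa$ as in Theorem \ref{thm:main}, constants $c_1,C_1>0$, and a bounded function $h\in C(\bar H)\cap C^\infty(H)$ such that
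\begin{align}
Gh&\ge c_1e^{2\kappa\Omega(\rho)}-C_1&&\text{on $\sO$ near $0$,}\label{eq:Gh}\\
h(z+te_d)-h(z)&\ge t\big(c_1e^{2\kappa\Omega(t)}-C_1\big)&&\text{for $z\in\partial H$, $0<t\le1$.}\label{eq:slope}
\end{align}
\end{lem}

\begin{proof}
Choose $\chi\in C^\infty(\RR)$ with $0\le\chi'\le1$, with $\chi(s)=s$ for $s\le2$, and with $\chi$ constant on $[3,\infty)$. Set $h_j:=r_j\chi(\rho_j/r_j)$. By \eqref{eq:rhoj}, we have $|h_j|\le3r_j$ on $\bar H$ and
\[
|\tr(aD^2h_j)|\le C_0|a|/r_j,\qquad C_0=C_0(d,\ell).
\]
Let $\sigma:=\min\{1,b_0/(8C_0K)\}$ and $\omega_j:=\omega(r_j)$. Starting from $E_0=1$ and $T_0=0$, define
\[
E_{j+1}:=\Big(1+\frac{\sigma r_j}{\omega_j}\Big)E_j,\qquad T_{j+1}:=\frac{E_j}{\omega_j},\qquad m_{j+1}:=r_{j+1}(T_{j+1}-T_j).
\]
The sequence $T_j$ increases, so $m_j\ge0$. Since $\omega_j\ge r_j$, we have $E_j\le2^j$ and $m_jr_j\le r_j^2T_j\le2^{-j}$. Thus
\[
h:=\sum_{j\ge1}m_jh_j
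\]
converges uniformly on $\bar H$. The weights obey $\sum_{j\le k+1}m_j/r_j=E_k/\omega_k$ and, by summation by parts,
\begin{equation}\label{eq:Pk}
P_k:=\sum_{j=1}^km_j\ge\frac34\sum_{j=1}^kr_jT_j=\frac3{16}\sum_{j=0}^{k-1}\frac{r_jE_j}{\omega_j}=\frac{3(E_k-1)}{16\sigma}.
\end{equation}

Suppose that $r_{k+1}<\rho(x)\le r_k$. If $j\le k$, then $\rho_j(x)\le2r_j$, so $Dh_j(x)=D\rho_j(x)$. If $j\ge k+2$, then $\rho_j(x)>3r_j$, so $h_j$ is constant near $x$. In particular, $h\in C^\infty(H)$.

For $x$ near $0$ we have $\delta(x)\le\rho(x)$, and so $|a(x)|\le K\omega_k$. By \eqref{eq:drift}, the terms with $j_0\le j\le k$ contribute at least $b_0m_j$ to $\langle b,Dh\rangle$, and the term with $j=k+1\ge j_0$ contributes a nonnegative amount. The terms with $j<j_0$ are bounded. Therefore
\begin{equation}\label{eq:GE}
Gh(x)\ge b_0P_k-C_0K\omega_k\sum_{j\le k+1}\frac{m_j}{r_j}-C=b_0P_k-C_0KE_k-C\ge\frac{b_0}{16\sigma}E_k-C.
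\end{equation}

Each $h_j$ is nondecreasing in $x_d$, and $\partial_dh_j=1$ where $0\le\rho\le r_j$. Thus $h(z+te_d)-h(z)\ge tP_k$ for $r_{k+1}<t\le r_k$. For such $t$, the inequality $\log(1+s)\ge s/2$ on $[0,1]$ gives
\[
\Omega(t)\le3\sum_{j=1}^{k+1}\frac{r_j}{\omega_j}\le6+3\sum_{j=0}^{k-1}\frac{r_j}{\omega_j}\le6+\frac6\sigma\log E_k .
\]
So $E_k\ge e^{-1}e^{2\kappa\Omega(t)}$ with $\kappa:=\sigma/12$. Together with \eqref{eq:Pk} and \eqref{eq:GE}, this proves the lemma.
\end{proof}

When $\psi$ is $C^1$, we use Lieberman's regularized distance \cite{Lieberman}. This is the function $\trho\in C(\bar H)\cap C^\infty(H)$ defined by $x_d=\trho+\Psi(x',\trho)$. It obeys $2\rho/3\le\trho\le2\rho$.

\begin{lem}[Barriers for a $C^1$ boundary]\label{lem:C1}
Let $\psi\in C^1$ and $z\in\bar\sO\cap\partial H$. Suppose that, near $z$, $b$ is bounded, $\langle b,n(z)\rangle\ge b_0$, and $|a|\le K\rho$. If $0<\beta'<\beta(z)$, then
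\begin{equation}\label{eq:defining}
G\trho\ge b_0/2\quad\text{and}\quad\trho\,G\trho\ge\beta'\langle aD\trho,D\trho\rangle\qquad\text{on $\sO$ near $z$.}
\end{equation}
Consequently, $G\trho^{1-\gamma}\ge c_\gamma\trho^{-\gamma}$ there, with $c_\gamma>0$, for $0<\gamma<\min\{\beta',1\}$. If $\beta'\ge1$, then $G\log\trho\ge0$.
\end{lem}

\begin{proof}
As $(x',s)\to(z',0)$, continuity of $D\psi$ gives $D\Psi\to(D\psi(z'),0)$ and $sD^2\Psi\to0$. Put $\theta:=(1+|D\psi(z')|^2)^{1/2}$ and $n:=n(z)$. Implicit differentiation shows that, as $x\to z$,
\[
D\trho\to\theta n,\qquad\trho/\dist(x,\partial H)\to\theta,\qquad\trho D^2\trho\to0.
\]
Since $|a|\le K\rho$, it follows that
\[
G\trho=\theta\langle b,n\rangle+o(1),\qquad\frac{\langle aD\trho,D\trho\rangle}{\trho}=\frac{\theta\langle an,n\rangle}{\dist(x,\partial H)}+o(1).
\]
This gives \eqref{eq:defining}. The remaining claims follow from $Gf(\trho)=f'(\trho)G\trho+f''(\trho)\langle aD\trho,D\trho\rangle$.
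\end{proof}

\subsection{Perturbing a degenerate-boundary maximum}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the conclusion of part (2) fails, then the hypothesis of part (1) holds. So assume that $u<u(0)$ on $\sO\cap B_r$.

\smallskip\noindent\textbf{Step 1} (Construction of $w$).
Take $h$ from Lemma \ref{lem:barrier} and subtract a constant so that $h(0)=0$. Put $\sU_\tau:=\{|x'|<R,\ 0<\rho<\tau\}$. Choose $R$ so small that $\bar\sU_R\subset B_r\cap\underline\sO$ and all the local hypotheses and estimates hold there. With suprema taken over $\sU_R$, let
\[
g:=h-(1+\sup|h|)R^{-2}|x'|^2 .
\]
By \eqref{eq:Gh}, $Gg\to\infty$ uniformly as $\rho\to0$. Hence we can fix $\tau\le R$ so that
\begin{equation}\label{eq:Gg}
Gg\ge1+(1+\sup|g|)\sup|c|\qquad\text{on }\sU:=\sU_\tau .
\end{equation}
For each $\eps>0$, the function $w:=\eps g$ has $w(0)=0$ and $Aw\le-\eps$ on $\sU$.

\smallskip\noindent\textbf{Step 2} (The side and top of $\sU$).
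Since $S(t)\to0$, condition \eqref{eq:R} shows that $u\le u(0)$ on all of $\bar\sU$. On the side $\{|x'|=R\}$ we have $w\le-\eps$. The top $\{|x'|\le R,\ \rho=\tau\}$ is a compact subset of $\sO$, so the maximum of $u$ there is less than $u(0)$. We may therefore fix $\eps>0$ and $\theta\in(0,\eps]$ so that $u+w\le u(0)-\theta$ on the side and top.

\smallskip\noindent\textbf{Step 3} (The bottom of $\sU$).
Let $z\in\bar\sU\cap\partial H$. By \eqref{eq:R} and \eqref{eq:slope}, there are a constant $C_z$ and arbitrarily small $t>0$ for which
\[
(u+w)(z+te_d)-(u+w)(z)\ge t\big(\eps c_1e^{2\kappa\Omega(t)}-\eps C_1-C_ze^{\kappa\Omega(t)}\big)>0.
\]
Thus no point of the bottom, $0$ included, maximizes $u+w$ over $\bar\sU$. The maximum therefore exceeds $u(0)$, and by Step 2 it is attained at some $x^0\in\sU$.

\smallskip\noindent\textbf{Step 4} (Subharmonic functions).
From $u(x^0)+w(x^0)>u(0)$ we get
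\begin{equation}\label{eq:close}
0<u(0)-u(x^0)\le\eps(1+\sup|g|).
\end{equation}
If $c\,u(0)\ge0$, then \eqref{eq:Gg} and \eqref{eq:close} give $G(-w)-c\,u(x^0)\le-\eps$ on $\sU$. This violates \eqref{eq:sub} at $x^0$ with $\varphi=-w$, and so proves part (2).

\smallskip\noindent\textbf{Step 5} (Smooth perturbations).
The partial sums $h^J:=\sum_{j\le J}m_jh_j$ belong to $C^\infty(\RR^d)$ and are uniformly bounded on $\bar H$. They obey \eqref{eq:GE} with $E_{\min\{k,J\}}$ in place of $E_k$, because $\omega_kT_J\le E_J$ for $k\ge J$. Steps 1 and 2 thus apply to $h^J$, with $R,\tau,\eps$ independent of large $J$. On the bottom, $\partial_dw=\eps P_J$. If $u$ is Lipschitz, this exceeds its Lipschitz constant for large $J$, which gives Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Choose $\gamma$ with $1-\alpha<\gamma<\min\{\beta(0),1\}$, and let $h:=\trho^{1-\gamma}$. By Lemma \ref{lem:C1}, $Gh\to\infty$ uniformly as $\rho\to0$ near $0$. Also $(h(z+te_d)-h(z))/t^\alpha\to\infty$ as $t\downarrow0$. These are the properties of $h$ used in Steps 1--4. The assertion about Lipschitz $u$ is contained in Theorem \ref{thm:main}.

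Now let $\beta(0)>1$ and $u(0)=\limsup_{\sO\ni x\to0}u(x)$, and suppose $u<u(0)$ on $\sO\cap B_r$. Take $h:=\trho^{1/2}$, with $R$ so small that $\trho<1$ on $\sU_R$. Steps 1 and 2 give $u+\eps g\le u(0)-\theta$ at the points of the side and top that lie in $\sO$. On the other hand, $u+\eps g>u(0)-\theta$ somewhere in $\sU$. For small $\eps'>0$, both statements remain true for $u+w$, where
\[
w:=\eps g+\eps'\log\trho .
\]
Since $w\to-\infty$ at the bottom, $u+w$ has a maximum at some $x^0\in\sU$, and \eqref{eq:close} holds. As $G\log\trho\ge0$, Step 4 applies.
\end{proof}

\begin{rmk}[The endpoint]
Apart from the smooth choice of $w$, this proof uses only \eqref{eq:defining}, and not the vanishing of $a$. In a half-space, \eqref{eq:defining} holds for $\trho=x_d$ if $b^d\ge b_0$ and $x_db^d\ge\beta'a^{dd}$. If $\beta'<1$, we may then add $x_d^{1-\beta'}$ to $h$, since $Gx_d^{1-\beta'}\ge0$. So it suffices that the lower limit in \eqref{eq:R} be nonpositive for $S(t)=t^{1-\beta'}$. If $\beta'=1$, the argument with $\log\trho$ applies.
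\end{rmk}

\begin{rmk}[Fully nonlinear operators]
The barriers depend on the coefficients only through pointwise bounds. Part (2) of Theorem \ref{thm:main} therefore also holds for viscosity subsolutions of $\inf_\iota A_\iota u\le0$, provided that the operators $A_\iota$ obey the hypotheses uniformly.
\end{rmk}

\subsection{The strong maximum principle}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
By Theorem \ref{thm:main} or \ref{thm:holder}, the function $v:=u-M\le0$ vanishes at a point of $\sO$. Since $cM\ge0$, it is locally a viscosity solution of
\[
\mathcal M^+(D^2v)+C|Dv|\ge Cv,
\]
where $\mathcal M^+$ is a uniformly elliptic Pucci operator. By Hopf's interior maximum principle in its viscosity form \cite{BD}, a nonpositive solution that vanishes at a point vanishes nearby. Thus $\{v=0\}$ is open and closed in $\sO$, and $v\equiv0$.
\end{proof}

\subsection{Weak maximum principles}

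\begin{lem}[First-order inequalities on the boundary]\label{lem:first}
Let $a,b$ be continuous at each point of $\partial_0\sO$, with $a=0$ there, and let $z\in\partial_0\sO$.
\begin{enumerate}
\item If \eqref{eq:P} holds, $\varphi$ is $C^1$ near $z$, and $\varphi|_{\bar\sO}$ has a local maximum at $z$, then $\langle b(z),D\varphi(z)\rangle\le0$.
\item If $|a|\le K\delta$ near $z$ and $u\in C^1(\underline\sO)$ is $A$-subharmonic, then
\[
\langle b(z),Du(z)\rangle\ge\liminf_{\sO\ni x\to z}c(x)u(z).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1), approximate $\varphi-|x-z|^2$ in $C^1$ near $z$ by smooth functions $\varphi_k$. These have local maxima on $\bar\sO$ at points $z_k\to z$. We have $\langle b(z_k),D\varphi_k(z_k)\rangle\le0$, by \eqref{eq:P} if $z_k\in\partial_0\sO$ and trivially otherwise. Now let $k\to\infty$.

For (2), put $q:=Du(z)$ and fix $\eps>0$. If $y\in\sO$ is close to $z$ and $s:=\delta(y)/2$, then $|Du-q|<\eps$ on $\bar B_s(y)$. Let
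\[
\varphi(x):=\langle q,x\rangle+\eps|x-y|^2/s .
\]
Then $u-\varphi$ is smaller on $\partial B_s(y)$ than at $y$, so it has a maximum in $B_s(y)$. On this ball $|a|\le3Ks$, whence $G\varphi\le\langle b,q\rangle+(6dK+2|b|)\eps$. Apply \eqref{eq:sub}, let $y\to z$, and then let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
\emph{Necessity.} Suppose that \eqref{eq:P} fails for $\varphi$ at $z$. Subtracting $\varphi(z)+|x-z|^4$, we may assume that $\varphi(z)=0$ and, for some $R,\mu>0$, that
\[
\varphi\le-|x-z|^4\quad\text{and}\quad G\varphi\ge\mu\qquad\text{on }\bar\sO\cap\bar B_R(z)\subset\underline\sO .
\]
For $0<\eps<R^4/16$, let $u:=((\varphi+\eps)^+)^3$ on $\bar\sO\cap B_R(z)$, and $u:=0$ elsewhere on $\bar\sO$. This is the restriction of a $C^2$ function, and it vanishes outside $B_{R/2}(z)$. For small $\eps$, we have $Gu\ge3\mu((\varphi+\eps)^+)^2\ge cu$ on $\sO\cap B_R(z)$. Since $u(z)>0$, the weak maximum principle fails.

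\emph{Sufficiency.} Assume \eqref{eq:P}, and suppose that $\sup u>0$. The supremum is then attained at some $\bar x\in\underline\sO$. It is not attained in $\sO$, as one sees by taking $\varphi$ constant in \eqref{eq:sub}. So $\bar x\in\partial_0\sO$, and $cu\ge2\mu$ near $\bar x$ for some $\mu>0$. Hence
\begin{equation}\label{eq:mu}
\limsup_{x\to y}G\varphi(x)\ge\mu
\end{equation}
whenever $u-\varphi$ has a local maximum at a point $y\in\sO$ near $\bar x$.

\smallskip\noindent\textbf{Case (a).}
If $\psi$ is differentiable at $z'$, then some $C^1$ function with gradient $-n(z)$ at $z$ has a local maximum on $\bar\sO$ there. By Lemma \ref{lem:first}(1), $\langle b(z),n(z)\rangle\ge0$. Since $n_d\ge(1+\ell^2)^{-1/2}$ and $b$ is continuous at $\bar x$, the field $b+\theta e_d$ obeys (I) at $\bar x$ for every $\theta>0$.

In \eqref{eq:mu}, $|D\varphi(y)|$ is at most the Lipschitz constant of $u$ near $\bar x$. So for small $\theta$, the function $u$ is subharmonic near $\bar x$ for the operator with coefficients $(a,b+\theta e_d,0)$. By Theorem \ref{thm:main}(2), it attains its maximum in $\sO$, a contradiction.

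\smallskip\noindent\textbf{Case (b).}
The two parts of Lemma \ref{lem:first} give $0\ge\langle b(\bar x),Du(\bar x)\rangle\ge\mu$, a contradiction.

\smallskip\noindent\textbf{Case (c).}
Take $\bar x=0$ as in (L), put $q:=Du(0)$, and fix $0<\theta<\mu/(6dK)$. For small fixed $R$ and $\eps\to0$, maximize
\[
\Phi(x,y):=u(y)-\langle q,y-x\rangle-\frac{\theta}{2\eps}|y-x-\eps e_d|^2-|x|^4
\]
over $x\in\bar\sO\cap\bar B_R$ and $|y-x-\eps e_d|\le\eps/(2+2\ell)$. All such $y$ lie in $\sO$, since $\rho(y)\ge\eps/2$. Let $(x_\eps,y_\eps)$ be a maximum point, and put $\xi:=y_\eps-x_\eps-\eps e_d$.

Comparison with $(0,\eps e_d)$ gives $|x_\eps|^4=O(\eps)$. Comparison with $(x_\eps,x_\eps+\eps e_d)$ and continuity of $Du$ then give
\[
\frac{\theta}{2\eps}|\xi|^2\le u(y_\eps)-u(y_\eps-\xi)-\langle q,\xi\rangle=o(1)|\xi| .
\]
Thus $\xi=o(\eps)$, and $(x_\eps,y_\eps)$ is a local maximum of $\Phi$ on $\bar\sO\times\sO$.

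If $x_\eps\in\sO$, then translating $x$ and $y$ together shows that $u(y)-|y-y_\eps+x_\eps|^4$ has a local maximum at $y_\eps$. For small $\eps$ this contradicts \eqref{eq:mu}. So $x_\eps\in\partial_0\sO$.

Put $f(x):=-|x|^4$ and $q_\eps:=q+\theta\xi/\eps=q+o(1)$. We apply the theorem on sums \cite[Theorem 3.2]{CIL}, which holds on locally compact sets. It gives symmetric matrices $X,Y$ such that
\begin{gather}
(q_\eps,X)\in\bar J^{2,+}_{\sO}u(y_\eps),\qquad(-q_\eps,-Y)\in\bar J^{2,+}_{\bar\sO}f(x_\eps),\notag\\
\langle Xv,v\rangle-\langle Yv',v'\rangle\le\frac{3\theta}{\eps}|v-v'|^2\qquad\text{for all }v,v'\in\RR^d.\label{eq:XY}
\end{gather}
Here $\bar J^{2,+}$ is the closure of the second-order superjet relative to the indicated set. Since the coefficients are bounded, \eqref{eq:mu} passes to this closure:
\begin{equation}\label{eq:X}
\limsup_{y\to y_\eps}\big(\tr(a(y)X)+\langle b(y),q_\eps\rangle\big)\ge\mu .
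\end{equation}
If $(q',Z)\in J^{2,+}_{\bar\sO}f(x)$, then $\tr(a(D^2f-Z))+\langle b,Df-q'\rangle\le0$ at $x$. This follows from \eqref{eq:P} for $x\in\partial_0\sO$, and from calculus for $x\in\sO$. As $a,b$ are continuous at $x_\eps$, this inequality also passes to the closure, and so
\begin{equation}\label{eq:Y}
\tr(a(x_\eps)Y)+\langle b(x_\eps),q_\eps\rangle\le-Gf(x_\eps)=o(1).
\end{equation}

Finally, apply \eqref{eq:XY} to corresponding columns of $a(y)^{1/2}$ and $a(x_\eps)^{1/2}$, and sum. The Powers--St{\o}rmer inequality \cite{PS} states that $\tr\big((V^{1/2}-W^{1/2})^2\big)\le\tr|V-W|$ for nonnegative matrices $V,W$. For $y$ near $y_\eps$ we have $|y-x_\eps|\le2\eps$, and so
\[
\tr(a(y)X)-\tr(a(x_\eps)Y)\le\frac{3\theta}{\eps}\,d\,|a(y)-a(x_\eps)|\le6dK\theta .
\]
Subtract \eqref{eq:Y} from \eqref{eq:X} and let $\eps\to0$, using the continuity of $b$ at $0$. We obtain $\mu\le6dK\theta$, contrary to the choice of $\theta$.
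\end{proof}

\subsection{The strong maximum principle on arbitrary domains}

\begin{proof}[Proof of Theorem \ref{thm:arbitrary}]
Suppose $u\not\equiv M$. By the interior case of Theorem \ref{thm:strong}, $F:=\{u=M\}$ is a relatively closed subset of $\partial_0\sO$, and so it is locally compact.

We use Nagumo's theorem in the following form \cite{Crandall}. Let $b$ be continuous on $F$, and suppose that $\langle b(z),\nu\rangle\le0$ whenever $z\in F$ is a point of $F$ nearest to $z+\nu$. Then an integral curve of $b$ in $F$ starts from each point of $F$. A maximal such curve has the property that we assert, so it remains to check the hypothesis.

Given $z$ and $\nu$, the function $\varphi(x):=\langle\nu,x-z\rangle-|x-z|^2$ has a strict maximum on $F$ at $z$. Hence, for small $\eps>0$, the function $u+\eps\varphi$ has a local maximum on $\bar\sO$ at a point $z_\eps\to z$, with
\[
0\le M-u(z_\eps)\le\eps\varphi(z_\eps)=o(\eps).
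\]
In particular, $c(x)u(z_\eps)\ge-o(\eps)$ for $x$ near $z$. If $z_\eps\in\sO$, then \eqref{eq:sub} gives $\liminf_{x\to z_\eps}G\varphi(x)\le o(1)$. If $z_\eps\in\partial_0\sO$, then Lemma \ref{lem:first} gives
\[
\eps\langle b,D\varphi\rangle(z_\eps)\le-\langle b,Du\rangle(z_\eps)\le o(\eps).
\]
Since $a\to0$ and $b\to b(z)$ at $z$, in both cases we obtain $\langle b(z),\nu\rangle\le0$.
\end{proof}

\subsection{The Aleksandrov--Bakelman--Pucci estimate}

\begin{proof}[Proof of Theorem \ref{thm:abp}]
Put $\gamma:=d/p$.

\smallskip\noindent\textbf{Step 1} (A global barrier).
We construct $h\le0$ in $C(\bar\sO)\cap C^\infty(\sO)$ such that
\begin{equation}\label{eq:global}
Gh\ge\rho^{-\gamma}\ \text{ on }\sO,\qquad\lim_{t\downarrow0}\frac{h(z+te_d)-h(z)}{t}=\infty\ \text{ for }z\in\partial_0\sO .
\end{equation}
In the Lipschitz case, the proof of Lemma \ref{lem:barrier} applies with $\omega(t)=t$ at all points of $\sO$ where $\rho$ is small. We take its $h$ and set $p_0:=d/(2\kappa)$. In the $C^1$ case, we take $h:=\trho^{1-\gamma}$, and use Lemma \ref{lem:C1} and the compactness of $\bar\sO\cap\partial H$. In both cases the limit in \eqref{eq:global} is infinite, and $Gh\ge c_1\rho^{-\gamma}-C_1$ on $\sO$ for some $c_1,C_1>0$.

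To remove $C_1$, note that $G\rho_0\ge b_0-C\rho$ and $\langle aD\rho_0,D\rho_0\rangle\ge\lambda\rho$ on $\sO$, with $\rho_0$ as in \eqref{eq:rhoj}. For $\mu:=C/\lambda$, it follows that $Ge^{\mu\rho_0}\ge\mu b_0e^{-\mu}$. Add a large multiple of $e^{\mu\rho_0}$ to $h$, divide by $c_1$, and subtract a constant. This gives \eqref{eq:global}.

\smallskip\noindent\textbf{Step 2} (Localization).
Let $f:=(Au)^+$, let $\|f\|_{L^p}<F<\infty$, and let $m$ be the boundary supremum in \eqref{eq:abp}. Put $v:=u+\Lambda Fh$, where $\Lambda>0$ is chosen below. It suffices to prove that $v\le m+CF$.

Suppose that $v$ has its maximum over $\bar\sO$ at $y$, with $v(y)>m$. Then $y\notin\partial\sO\setminus\partial_0\sO$ because $h\le0$, and $y\notin\partial_0\sO$ by \eqref{eq:global}. So $y\in\sO$. Let $s:=\rho(y)/(2+2\ell)$, so that $\rho$ is comparable to $s$ on $B_s(y)$. Let $D$ be the component of $\{x\in\sO\cap B_s(y):v(x)>m\}$ that contains $y$. On $D$ we have $u>0$, and hence $Gu\ge-f$.

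The ratio $b/(\det a)^{1/d}$ is bounded in $L^d(D)$, independently of $s$. So the classical estimate \cite[Theorem 9.1]{GT}, rescaled to $B_s(y)$, gives
\begin{equation}\label{eq:classical}
\sup_D\tilde v\le\sup_{\partial D}\tilde v^++Cs\|f/s\|_{L^d(D)}\le\sup_{\partial D}\tilde v^++C_2Fs^{1-\gamma}
\end{equation}
for each $\tilde v\in W^{2,d}_{\loc}(D)\cap C(\bar D)$ with $G\tilde v\ge-f$. Here $C_2$ does not depend on $u$, $y$ or $\Lambda$. Take
\[
\theta:=2C_2Fs^{1-\gamma},\qquad\tilde v:=v-\theta|x-y|^2/s^2 .
\]
On $D$ we have $G(\theta|x-y|^2/s^2)\le C\theta/s\le C_3F\rho^{-\gamma}$. With $\Lambda:=C_3$, we get $G\tilde v\ge-f$.

At each point of $\partial D$, either $v\le m$ or $|x-y|=s$. Thus \eqref{eq:classical} yields
\[
v(y)\le\max\{m,\,v(y)-\theta\}+\theta/2 .
\]
This forces $v(y)\le m+\theta/2$. Since $\gamma<1$ and $s$ is bounded, $\theta\le CF$.
\end{proof}

\section{Maximum principles for the parabolic operator}\label{sec:parabolic}

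Let $Lu:=-u_t+Au$ on an open subset $\sQ\subset\RR^{d+1}$, with coefficients depending on $(t,x)$. As in \cite{F20}, we consider terminal value problems. The operator $L$ has the form \eqref{eq:A} on $\RR^{d+1}$, with coefficients $\operatorname{diag}(0,a)$, $(1,b)$ and $c$. Theorems \ref{thm:main}, \ref{thm:holder} and \ref{thm:weak} do not use ellipticity, so they hold for $L$ as stated, even when $\sQ$ is not a cylinder.

Subsolutions with one derivative in $t$ and two in $x$, either continuous or in $L^{d+1}_{\loc}$, obey \eqref{eq:sub}. This follows from calculus in the first case, and from the parabolic form of Aleksandrov's argument \cite{Tso} in the second. Where the normal has no time component, as is assumed in \cite{F20}, condition (I) involves $b$ alone. Thus Theorem \ref{thm:main} also extends \cite[Theorem 1.5]{F20}, and it requires no differentiability in $t$.

\begin{thm}[Strong and weak maximum principles on cylinders]
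Let $\sQ=(0,T)\times\sO$, with degenerate boundary portion $(0,T)\times\partial_0\sO$, and let $u$ be $L$-subharmonic.
\begin{enumerate}
\item Let $\sO$ be a domain, and let $a$ be uniformly positive definite on compact subsets of $\sQ$. Suppose $u$ attains its maximum $M$ at $(\bar t,\bar x)\in(0,T)\times\partial_0\sO$, that $cM\ge0$, and that $L$ and $u$ are as in Theorem \ref{thm:main} or \ref{thm:holder} at this point. Then $u=M$ on $[\bar t,T)\times\sO$.
\item Let $\sO$ be bounded and $c$ bounded below. Let $a,b$ and $u\in\fK$ be as in Theorem \ref{thm:weak} on $\sQ$, and let \eqref{eq:P} hold for each $t$. If $u$ is bounded above, and $\limsup u\le0$ at each point of $\{T\}\times\bar\sO$ and of $(0,T)\times(\partial\sO\setminus\partial_0\sO)$, then $u\le0$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), Theorem \ref{thm:main} or \ref{thm:holder} gives points $(t_k,x_k)\to(\bar t,\bar x)$ in $\sQ$ at which $u=M$. Nirenberg's interior maximum principle, in its viscosity form \cite{DaLio}, gives $u=M$ on $(t_k,T)\times\sO$. Let $k\to\infty$, and use upper semicontinuity at $t=\bar t$.

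For (2), choose $\mu$ with $c+\mu\ge1$. For $\eps>0$, the function $e^{\mu t}u-\eps/t$ is $(L+\mu)$-subharmonic and tends to $-\infty$ as $t\downarrow0$. Condition \eqref{eq:P} holds for $L$, since $\varphi_t=0$ at a local maximum on $(0,T)\times\bar\sO$. Apply Theorem \ref{thm:weak} and let $\eps\to0$.
\end{proof}

\appendix
\section{Examples}\label{sec:examples}

\begin{exmp}[The exponent in \eqref{eq:abp}]\label{ex:abp}
Let $0<\beta<1$ and $p<d/\beta$. Choose $\eps\in(0,1)$ so small that $s:=1-\beta-\eps(d-1)$ obeys $s>0$ and $s-1+d/p>0$. Put $r:=(x_d^2+\eps|x'|^2)^{1/2}$ and $\sO:=\{x_d>0,\ r<1\}$, and take
\[
a=x_dI,\qquad b=\big(-(2-s)(1-\eps)x_dx'/r^2,\ \beta\big),\qquad c=0.
\]
The drift is bounded, $\beta(z)=\beta$, and
\[
Gr^s=sx_dr^{s-2}\big(s-1+\beta+\eps(d-1)\big)=0.
\]
Let $f$ be smooth, zero near $0$, and equal to $t^s$ for $t\ge1$. For $\tau<1$, the function $u_\tau:=1-\tau^sf(r/\tau)$ is smooth, equals $1$ at the origin, and vanishes where $r=1$. But $\|Au_\tau\|_{L^p}\le C\tau^{s-1+d/p}\to0$ as $\tau\to0$, so \eqref{eq:abp} fails.

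Next let $d\ge2$ and $\beta>0$, and take $A=-x_d\Delta-\beta\partial_d$ on the half-ball of radius $1/2$. Put $r_\tau:=(|x|^2+\tau)^{1/2}$ and $u_\tau:=\log\log(1/r_\tau)$. Then $|Au_\tau|\le C/(r_\tau|\log r_\tau|)$ stays bounded in $L^d$ as $\tau\to0$, and $u_\tau$ stays bounded on the hemisphere. Since $u_\tau(0)\to\infty$, the estimate fails for $p=d$.
\end{exmp}

\begin{exmp}[Condition (I) at a corner]
In the positive quadrant, let $a=\delta I$ and $c=0$. Let $b=(-2,1)$ where $x_2<x_1$, and $b=(1,-2)$ elsewhere. The drift points strictly inward along each side. Yet $u=-x_1-x_2$ has $Au=-1$ and a strict maximum at the vertex. So (I) cannot be imposed only for the boundary point $z$ nearest to $x$.
\end{exmp}

\begin{exmp}[Rough boundaries]\label{ex:cantor}
Let $E\subset[0,1]$ be a Cantor set of positive measure, and let $\sO:=(-1,2)\setminus E$ and $\partial_0\sO:=E$. Then \eqref{eq:P} holds trivially. We take $u(-1)=u(2)=0$, and let $c$ be a small positive constant.

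For $a=0$ and $b=1$, let $u'=1$ on $\sO$ and let $u'$ be a suitable negative constant on $E$. For $a=1$ and $b=0$, let $u''=1$ on $\sO$ and let $u''$ be a large negative constant on $E$. These subsolutions are Lipschitz and $C^1$, respectively, and each is positive somewhere. So (L) cannot be dropped from case (a) or (c) of Theorem \ref{thm:weak}.
\end{exmp}

\begin{exmp}[The remaining hypotheses of Theorem \ref{thm:weak}]
On $(0,1)$, the function $u=\sinh(1-x)$ is positive, vanishes at $1$, and solves $-xu''+xu=0$. Thus $c$ must be positive up to $\partial_0\sO$. Positivity on $\sO$ alone, as in the statement of \cite[Theorem 1.9]{F20}, does not suffice.

We compare on all of $\partial\sO\setminus\partial_0\sO$, as in \cite[Definition 2.13]{F20}, and the edge of $\partial_0\sO$ cannot be omitted. On the unit quarter-disk, in polar coordinates, let
\[
u=(1-r)\cos\theta\,(1+\sin\theta),\qquad a=x_2I,\qquad b=\big(1+(u-x_2\Delta u)^2\big)\frac{Du}{|Du|^2},\qquad c=1.
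\]
Then $b$ is smooth on $\underline\sO$ and points strictly inward on $\partial_0\sO=(0,1)\times\{0\}$, and $Au\le0$. The function $u$ is bounded and positive, although it tends to $0$ at each point of $\partial\sO\setminus\overline{\partial_0\sO}$.
\end{exmp}

\end{document}
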